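\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark} \rm}{\end{remark}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\spl}{\mathfrak{sp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Poisson-Nijenhuis manifolds \\ and algebraically integrable systems}
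\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The integrals of the open Toda lattice are the traces of a torsion-free recursion operator, while the analogous operator for the closed lattice is only quasi-Nijenhuis. We show that this reflects a general obstruction. Consider an integrable system whose flows linearize on abelian varieties, and a Hamiltonian, rational in the integrals, whose frequencies are linearly independent functions. We prove that a smooth Poisson-Nijenhuis recursion operator, defined near a single Liouville torus, has at most $n_0+r$ distinct eigenvalues. Here $n_0$ is the dimension of the isotrivial part of the abelian varieties and $r$ is the number of their other simple factors. When $n_0=0$, a recursion operator giving a complete set of integrals exists if and only if the system splits into elliptic systems with one degree of freedom. We find all recursion operators of the closed Toda lattices of the simple Lie algebras of rank at least two, of the Neumann system, and of the generic Kovalevskaya top: their traces are constant. The main tool is an inequality of Ax-Schanuel type for the Hamiltonian as a function of the actions.
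\end{abstract}

\section{Introduction}

On a Poisson-Nijenhuis (PN) manifold $(\M,\pi,N)$ the traces of the powers of $N$ are in involution, and they are conserved by every flow preserving $N$ \cite{KM}. If $\M$ is symplectic of dimension $2n$ and $N$ has $n$ independent eigenvalues, this accounts for the integrability of such a Hamiltonian flow. The open Toda lattice is the standard example \cite{DO}. For the closed lattice, Falqui, Mencattini, Ortenzi and Pedroni \cite{FMOP} found a tensor field with the right traces, but its torsion does not vanish, and one only obtains a Poisson quasi-Nijenhuis (PqN) manifold in the sense of \cite{SX}. Other Toda lattices were treated similarly in \cite{CFMP1,CFMP2}. Bi-Hamiltonian descriptions of classical systems often involve a concession of this kind, such as an enlarged phase space \cite{GZ} or a tensor field which is not preserved by the flow \cite{FP}. One would like to know whether these concessions are necessary, and which integrable systems have a PN recursion operator on their own phase space.

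Brouzet \cite{Br}, Brouzet, Molino and Turiel \cite{BMT}, and Fernandes \cite{Fe} translated this question into action variables. Under a non degeneracy assumption, a recursion operator with $n$ independent real eigenvalues exists near a Liouville torus exactly when the graph of the Hamiltonian, as a function of the actions, is a hypersurface of translation. They gave explicit functions of the actions violating this condition, and Boualem and Brouzet \cite{BB} proved that a generic smooth function violates it. These results do not decide the question for the classical systems, which are far from generic and whose actions are abelian integrals. Moreover, a recursion operator near one real torus need not be algebraic, or even analytic, so that it cannot be excluded by testing an ansatz.

In this paper we treat the systems whose flows linearize on abelian varieties. Up to isogeny, the generic abelian variety is a product $A_0\times A_1\times\dots\times A_r$, where $A_0$ is isotrivial (its moduli do not depend on the values of the integrals) and the other factors are simple and not isotrivial. Our main result, Theorem \ref{thm:main}, says that a $C^\infty$ recursion operator near a Liouville torus has at most $\dim A_0+r$ distinct eigenvalues. The Hamiltonian can be any rational function of the integrals with linearly independent frequencies. Thus a single factor $A_\sigma$, $\sigma\ge1$, of dimension greater than one prevents every recursion operator from producing a complete set of integrals. If $A_0=0$ we obtain a necessary and sufficient condition for such an operator to exist. If the abelian varieties are simple and depend on $n\ge2$ moduli, we find all the recursion operators of all non constant Hamiltonians, and they have constant traces. This covers the closed Toda lattices of all simple Lie algebras of rank at least two, the Neumann system, and the Kovalevskaya top with generic area integral. In particular, the torsion found in \cite{FMOP} cannot be avoided.

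The proof has two ingredients which may be of independent interest. The first is that each of $A_1,\dots,A_r$ has the full symplectic group as algebraic monodromy group (Theorem \ref{thm:isogeny}). We derive this from the cubic condition of Donagi and Markman \cite{DM}; for Lagrangian fibrations of primitive symplectic varieties, see the related computation of Mumford-Tate groups by Varvak \cite{Va}. The second is that the Hamiltonian, as a function of the actions, satisfies an inequality similar to that of Ax \cite{Ax} for the exponential (Theorem \ref{thm:AS}). We deduce it from the theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} on flat connections. A hypersurface of translation contains arbitrarily large grids of points, and the inequality restricts such grids severely.

Section \ref{sec:rec} reduces the study of recursion operators to two systems of differential equations in the actions. In Section \ref{sec:mon} we introduce algebraically integrable systems and compute their monodromy. Section \ref{sec:trans} contains the transcendence inequality and its application to the two systems of equations. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:toda} deals with the Toda lattices and the other examples.

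\section{Recursion operators near a Liouville torus}\label{sec:rec}

Let $(\M,\omega)$ be a symplectic manifold of dimension $2n$, with Poisson tensor $\pi$. Let $N$ be a $C^\infty$ tensor field of type $(1,1)$, with torsion
$$
T_N(X,Y)=[NX,NY]-N\left([NX,Y]+[X,NY]-N[X,Y]\right).
$$
Since $\pi$ is invertible, $N$ is compatible with $\pi$ exactly when $\Omega=\omega(N\cdot,\cdot)$ is a closed 2-form. In this case we have a PqN manifold, whose 3-form $\phi$ is determined by $T_N(X,Y)=\pi(i_{X\wedge Y}\phi)$. It is a PN manifold, that is, $T_N=0$, exactly when $\omega(N^2\cdot,\cdot)$ is closed too \cite{KM,SX}.

A {\it recursion operator\/} of a Hamiltonian $H$ is a tensor field $N$ such that $(\M,\pi,N)$ is a PN manifold and the Lie derivative $L_{X_H}N$ vanishes. Equivalently, $N\pi$ is a Poisson tensor, possibly degenerate, which is compatible with $\pi$ and preserved by $X_H$. Every bi-Hamiltonian formulation of $X_H$ having $\pi$ as one of its brackets gives a recursion operator.

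We will use three standard properties of a torsion-free tensor field $S$ (see \cite{KM,BKM}). If a 1-form $\alpha$ and $S^*\alpha$ are closed, then all the forms $(S^*)^k\alpha$ are closed. The functions $I_k=\frac1k\Tr(S^k)$ satisfy the Lenard-Magri relations $S^*dI_k=dI_{k+1}$. Finally, $S^*d\lambda=\lambda\,d\lambda$ for every eigenvalue $\lambda$ of constant multiplicity.

By a neighbourhood of a Liouville torus we mean $U\times\TT^n$, where $U\subset\RR^n$ is a ball, with action-angle variables $(x,\psi)$ and $\omega=\sum dx_i\wedge d\psi_i$. Let $H=H(x)$ be real-analytic, so that $X_H=\sum\nu_i\,\partial/\partial\psi_i$ with $\nu_i=\partial H/\partial x_i$. We call $H$ {\it non degenerate\/} if the functions $\nu_1,\dots,\nu_n$ are linearly independent over $\RR$. This is R\"ussmann's condition, which is weaker than the invertibility of $\Hess H=(\partial^2H/\partial x_i\partial x_j)$.

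Every $H$ has the {\it trivial\/} recursion operators, defined by
\begin{equation}\label{trivial}
\Omega=c\,\omega+\beta,\qquad\mbox{$c\in\RR$, \ $\beta$ a closed 2-form on $U$.}
\end{equation}
They satisfy $(N-c\Id)^2=0$, so their traces are constant. The next reduction is essentially contained in \cite{Br,Fe,Bo}. We prove it under our weaker assumption on $H$.

\begin{prop}\label{prop:red}
Let $H$ be non degenerate, and let $N$ be compatible with $\pi$ on $U\times\TT^n$, with $L_{X_H}N=0$. Then
$$
\Omega=\sum_{i=1}^n da_i\wedge d\psi_i+\beta,
$$
where the $a_i$ are functions on $U$ and $\beta$ is a closed 2-form on $U$. The tensor field $N$ projects onto $S=(\partial a_i/\partial x_j)$, which satisfies
\begin{equation}\label{eqS}
d(S^*dx_i)=0\quad(i=1,\dots,n),\qquad d(S^*dH)=0.
\end{equation}
The characteristic polynomial of $N$ is the square of that of $S$. If $T_N=0$, then $T_S=0$.
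\end{prop}
\begin{pf}
Write $\Omega=\frac12\sum c_{ij}\,d\psi_i\wedge d\psi_j+\sum\alpha_j\wedge d\psi_j+\beta$, where $\alpha_j$ and $\beta$ contain only the $dx_i$. The invariance of $\Omega$ reads
$$
X_H(c_{ij})=0,\qquad L_{X_H}\alpha_j+\sum_i c_{ij}\,d\nu_i=0,\qquad L_{X_H}\beta+\sum_j\alpha_j\wedge d\nu_j=0.
$$
Since $H$ is analytic and non degenerate, the non resonant tori are dense. Hence the functions killed by $X_H$, such as the $c_{ij}$, depend only on $x$. Averaging the second equation over the tori, we see that its two terms vanish separately, so the $\alpha_j$ are forms on $U$. In the same way, $\sum\alpha_j\wedge d\nu_j=0$ and $\beta$ is a form on $U$.

Now $d\Omega=0$ implies that the $c_{ij}$ are constant, that $\alpha_j=da_j$, and that $d\beta=0$. The functions $\sum_ic_{ij}\nu_i$ are constant. If $(c_{ij})$ were not zero, it would have rank at least two, and we would get a non trivial linear relation among the $\nu_i$. So $\Omega$ has the stated form, and $N^*dx_i=da_i$. Moreover, $d(S^*dH)=\sum d\nu_j\wedge da_j=0$. The tangent space to a torus is identified by $\omega$ with $T^*_xU$, and $N$ acts on it as $S^*$; this gives the characteristic polynomial. Finally, $T_N$ projects onto $T_S$.
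\end{pf}

We denote by $\partial_v$ the componentwise derivative along a (possibly complex) vector $v$ in the coordinates $x$. Consider the following equations for a $(1,1)$ tensor field $E$ and for a vector field $v$, both complex valued:
\begin{align}
&E^2=E,\qquad d(E^*dx_i)=0\quad(i=1,\dots,n),\qquad d(E^*dH)=0;\label{eqE}\\
&\partial_vv=0,\qquad \Hess H(v,v)=0.\label{eqv}
\end{align}

\begin{prop}\label{prop:spec}
Let $S$ be torsion-free and satisfy (\ref{eqS}). On the dense open set where the Jordan type of $S$ is locally constant, let $\lambda$ be a local eigenvalue, $E$ its spectral projector, and $J=(S-\lambda\Id)E$. Then:
\begin{enumerate}
\item $E$ solves (\ref{eqE}).
\item If $J=0$, then $d\lambda\wedge E^*dx_i=0$ for all $i$. In particular, $\lambda$ is constant if $E$ has rank at least two.
\item If $J\ne0$, then (\ref{eqv}) locally has a nowhere vanishing smooth solution.
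\end{enumerate}
\end{prop}
\begin{pf}
Fix a point $x_0$. The forms $g(S)^*dx_i$ and $g(S)^*dH$ are closed for every polynomial $g$. By Runge's theorem, the same is true near $x_0$ for every $g$ which is holomorphic on disjoint discs around the eigenvalues of $S(x_0)$. We use functions $g$ vanishing on all these discs except the one around $\lambda(x_0)$.

The choice $g=1$ gives part 1. If $J=0$, the choice $g(t)=t$ shows that $\lambda E^*dx_i$ is closed, which gives part 2.

For part 3, let $R=J^k$ be the last non zero power of $J$, so that $R^2=0$. Since $S^*d\lambda=\lambda\,d\lambda$, we have $d\lambda\circ R=0$. Take $g(t)=(t-\lambda(x_0))^k$ and put $\widetilde R=g(S)$. At $x_0$ we have $\partial_X\widetilde R=\partial_XR+kX(\lambda)J^{k-1}E$. Moreover, $(\partial_X\widetilde R)Y$ is symmetric in $X$ and $Y$, because the forms $\widetilde R^*dx_i$ are closed. Therefore, at $x_0$,
$$
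(\partial_{RX}R)Y=(\partial_{RX}\widetilde R)Y=(\partial_Y\widetilde R)RX=-R(\partial_YR)X+kY(\lambda)RJ^{k-1}X.
$$
As $x_0$ is arbitrary, $\partial_vv'$ lies in the image of $R$ whenever the vector fields $v$ and $v'$ do. Locally, this image projects isomorphically onto a coordinate subspace of $\CC^n$. Let $v$ be a section of it with constant non zero projection. Then $\partial_vv$ is a section with zero projection, so it vanishes. Finally, (\ref{eqS}) implies that $S$ is self-adjoint with respect to $\Hess H$. So is $R$, which is at each point a polynomial in $S$. Hence $\Hess H(RX,RX)=\Hess H(X,R^2X)=0$.
\end{pf}

\section{Algebraically integrable systems and their monodromy}\label{sec:mon}

Let $\M_\CC$ be a smooth algebraic variety of dimension $2n$, with an algebraic symplectic form and independent regular functions $H_1,\dots,H_n$ in involution. We assume that these data are defined over $\RR$, and that $\M$ is open in the set of real points. We call the system {\it algebraically integrable\/} if there exist
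\begin{itemize}
\item a smooth irreducible complex variety $B$ with an \'etale map to the set of regular values of $(H_1,\dots,H_n)$;
\item a family $(A_b)_{b\in B}$ of polarized abelian varieties of dimension $n$;
\item morphisms from the complex level sets to the $A_b$, depending algebraically on $b$, which send $X_{H_1},\dots,X_{H_n}$ to linearly independent translation invariant vector fields.
\end{itemize}
This includes the algebraically completely integrable systems in the usual sense \cite{AMV,Mu}, for which these morphisms are open embeddings. We will freely replace $B$ by a Zariski open subset or by a finite \'etale cover. Accordingly, the words ``generic fibre'' and ``simple'' refer to the algebraic closure of $\CC(B)$.

\subsection{Periods}

Let $dt_1,\dots,dt_n$ be the holomorphic 1-forms on $A_b$ dual to the images of the $X_{H_i}$. Then $\kappa=\sum dH_i\otimes[dt_i]$ is an algebraic 1-form on $B$ with values in the bundle of the spaces $H^1(A_b,\CC)$. It is closed for the Gauss-Manin connection. Indeed, the level set dominates $A_b$, so a multiple of any 1-cycle $\gamma$ of $A_b$ lifts to it and to the nearby level sets. Integrating $\omega$ along the lifted cycles we get a closed 1-form, which is a non zero multiple of $\langle\kappa,\gamma\rangle$.

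Over a small ball $D\subset B$, or over the universal cover of $B$, we identify all the $H^1(A_b,\CC)$ with one symplectic vector space $V$, defined over $\QQ$. Let $F_b\subset V$ be the space of holomorphic forms. It is Lagrangian, and $V=F_b\oplus\overline F_b$. Writing $\kappa=dz$, we obtain a holomorphic map
$$
z:D\to V\qquad\mbox{such that}\qquad dz:T_bB\to F_b\ \mbox{ is an isomorphism.}
$$
Suppose that $D$ is centred at the value of a Liouville torus. Up to a constant factor, the action variables are the periods of $z$ along the basic cycles of the torus. Thus
\begin{equation}\label{actions}
x=\Pi z,\qquad\mbox{where $\Pi:V\to\CC^n$ is linear and real.}
\end{equation}
After shrinking $D$, the $x_i$ are holomorphic coordinates on it, and $\Pi$ is injective on every $F_b$.

For $v\in T_bB$, let $\theta(v)\in\End V$ be the Kodaira-Spencer operator. It vanishes on $\overline F_b$, and it sends $f\in F_b$ to the $\overline F_b$-component of the derivative along $v$ of any holomorphic section of $F$ through $f$. The space $K_b=\{v:\theta(v)=0\}$ is the kernel of the differential of the moduli map. We say that the family {\it has $n$ moduli\/} if $K_b=0$ for generic $b$.

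For a family of polarized abelian varieties over a smooth irreducible variety $Y$, let $\g_Y$ be the Lie algebra of the Zariski closure of the monodromy group. We need the following facts \cite{De70,De71}.
\begin{itemize}
\item[(H1)] The Lie algebra $\g_Y$ is semisimple and defined over $\QQ$. It is the Lie algebra of the differential Galois group of the Gauss-Manin connection, and it does not change under a dominant base change.
\item[(H2)] (Theorem of the fixed part.) The Hodge components of a $\g_Y$-invariant tensor are flat and $\g_Y$-invariant.
\item[(H3)] $\theta(v)\in\g_Y$ for every vector $v$ tangent to $Y$.
\end{itemize}
The last fact follows from the first two: $\theta(v)$ kills all invariant tensors, and a semisimple linear Lie algebra is the annihilator of its invariant tensors. We put $\g=\g_B$. Passing to a finite cover, we assume that the monodromy group over $B$ has connected Zariski closure.

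\begin{prop}\label{prop:dec}
There is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_r$, defined over $\RR$, such that
$$
\g=\spl(V_1)\oplus\dots\oplus\spl(V_r),\qquad F_b=\bigoplus_{\sigma=0}^rF_{\sigma,b},\quad\mbox{where } F_{\sigma,b}=F_b\cap V_\sigma.
$$
The space $V_0$ is defined over $\QQ$, and $F_{0,b}$ does not depend on $b$.
\end{prop}
\begin{pf}
Define a bilinear map $C_b:V\times V\to V$ by $C_b(dz(v),\cdot)=\theta(v)$ and $C_b(\overline F_b,\cdot)=0$. It is symmetric, because $\theta(v)\,dz(v')$ is the $\overline F_b$-component of the second derivative of $z$ along $v$ and $v'$. This is the cubic condition of \cite{DM}. By (H3), $C_b(f,\cdot)\in\g$ for every $f\in V$.

Decompose $V$ into irreducible $\g$-modules. If $f$ and $f'$ belong to different summands, then $C_b(f,f')$ belongs to both, so it is zero. Let $V'$ be a summand on which some $C_b$ does not vanish. Then the ideal of the elements of $\g$ which act trivially on all the other summands is not zero. Hence $V'$ is not dual to any other summand, so it is orthogonal to them and symplectic. The image of $\g$ in $\spl(V')$ is semisimple and irreducible, and $C_b$ gives a non zero element of its first prolongation. By the classification of Cartan, Kobayashi and Nagano \cite{KN} (see also \cite{MeS}), the only complex semisimple irreducible linear Lie algebras with non zero first prolongation are $\mathfrak{sl}$ and $\spl$ in their standard representations. So the image is $\spl(V')$. Since this algebra is simple, the ideal above is the whole of $\spl(V')$.

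Let $V_1,\dots,V_r$ be all the non zero symplectic submodules $V'$ such that $\spl(V')\subset\g$, and let $V_0$ be the orthogonal complement of their sum. Each $V_\sigma$, $\sigma\ge1$, is an isotypic component, and we have just seen that $\theta$ vanishes on $V_0$. By (H2), the circle action defining the Hodge decomposition induces automorphisms of the algebra $\End_\g(V)$. Being connected, the circle fixes the central idempotents, so $F_b=\bigoplus F_{\sigma,b}$.

The automorphisms of $\CC$ permute $V_1,\dots,V_r$, so $V_0$ is rational. Complex conjugation fixes each $V_\sigma$, since a non zero $f\in F_b$ is not orthogonal to $\overline f$. Finally, $F_{0,b}$ is constant, so the monodromy on $V_0$ preserves a lattice and a definite Hermitian form. Therefore $\g$ acts trivially on $V_0$.
\end{pf}

Let $z_\sigma$ and $\theta_\sigma$ be the components of $z$ and $\theta$, and put $n_\sigma=\frac12\dim V_\sigma$ and $T_\sigma=dz^{-1}(F_\sigma)$. Then $TB=T_0\oplus\dots\oplus T_r$. The map $z_\sigma$ has constant rank $n_\sigma$, and $B$ is locally the product of the images of the $z_\sigma$. The space $F_{\sigma,b}$ is the tangent space to the image of $z_\sigma$. Hence $F_{\sigma,b}$ and the space $\theta(T_{\sigma,b})\subset\spl(V_\sigma)$ locally depend only on $z_\sigma(b)$. For $\sigma\ge1$ and every non empty open set $D'\subset D$ we have
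\begin{equation}\label{span}
\bigcap_{b\in D'}F_{\sigma,b}=0,\qquad\qquad\sum_{b\in D'}\theta(T_{\sigma,b})=\spl(V_\sigma).
\end{equation}
Indeed, by analyticity $D'$ can be replaced by the universal cover of $B$, so both left-hand sides are monodromy invariant. The first one is a proper submodule of $V_\sigma$, hence zero. Then $F_{\sigma,b}$ is not constant, and the second one is a non zero ideal.

\subsection{The Galois group of the periods}\label{subsec:galois}

Let $Z\subset D^m$ be a connected complex submanifold, and let $Y$ be the smooth part of its Zariski closure in $B^m$. Shrinking $Z$ does not change $Y$, so we may assume that $Z\subset Y$. The family $A_{b_1}\times\dots\times A_{b_m}$ over $Y$ has a monodromy algebra $\g_Y\subset\g^m$.

Consider the algebraic variety of the triples $(y,g,w)$, where $y=(b_1,\dots,b_m)\in Y$, $g$ is a linear isomorphism from $\bigoplus_\alpha H^1(A_{b_\alpha},\CC)$ to $V^m$, and $w\in V^m$. It is a principal bundle over $Y$ for the affine group of $V^m$. It has a flat algebraic connection, whose horizontal sections are those with $g$ flat and $dw=g(\kappa,\dots,\kappa)$. Our identification of the cohomology spaces with $V$, together with
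$$
w=(z(b_1),\dots,z(b_m)),
$$
defines a lift $\widehat Z$ of $Z$ to a horizontal leaf. The Zariski closure $\PP$ of this leaf is a principal bundle for the Galois group $G$ of the connection \cite[Section 2]{BCFN}. Replacing $Y$ by a finite cover, we may assume that $G$ is connected. By (H1), the linear part of $\Lie G$ is $\g_Y$. Thus $\Lie G$ is the semidirect product of a Levi subalgebra, isomorphic to $\g_Y$, and a space of translations.

The group $G$ is {\it sparse\/}, that is, no proper Lie subalgebra of $\Lie G$ generates a Zariski dense subgroup. Indeed, a subalgebra generating a dense subgroup contains the derived algebra, and then it is algebraic because $G/[G,G]$ is a vector group. We can therefore use \cite[Theorem A]{BCFN}, which states the following. For a flat principal connection with sparse Galois group $G$, suppose that an irreducible analytic subset $\widehat Z$ of a leaf lies in an irreducible subvariety of dimension less than $\dim\widehat Z+\dim G$. Then its projection lies in a subvariety of the base over which the Galois group is strictly smaller. Since $Z$ is Zariski dense in $Y$, the Zariski closure $\WW$ of $\widehat Z$ satisfies
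\begin{equation}\label{BCFN}
\dim\WW\ge\dim Z+\dim G.
\end{equation}

\begin{lemma}\label{lem:orbit}
Suppose that $\spl(V_\sigma)^m\subset\g_Y$ for some $\sigma\ge1$. Then, over a dense open subset of $Z$, the tangent space $(\Lie G)\cdot w$ to the orbit of $w$ contains $V_\sigma^m$.
\end{lemma}
\begin{pf}
The Levi subalgebra fixes a point $w_0\in V^m$. So the inclusion holds at the points of $\PP$ where each of the $m$ components of $w-w_0$ in $V_\sigma$ is non zero. None of these components vanishes identically on $\PP$. Otherwise some $z_\sigma(b_\alpha)$, and hence $F_{\sigma,b_\alpha}$, would be constant along the leaf, and $F_{\sigma,b_\alpha}$ would be $\g_Y$-invariant. Thus the inclusion holds on a non empty Zariski open subset of $\PP$. It is a $G$-invariant condition, so it holds over a non empty Zariski open subset of $Y$, which meets $Z$ in a dense open set.
\end{pf}

\begin{theorem}\label{thm:isogeny}
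All the spaces $V_\sigma$ are defined over $\QQ$. Consequently, the generic fibre is isogenous to $A_0\times A_1\times\dots\times A_r$, where $\dim A_\sigma=n_\sigma$, the factor $A_0$ is isotrivial, and for $\sigma\ge1$ the factor $A_\sigma$ is simple, with Zariski dense monodromy in $Sp(V_\sigma)$.
\end{theorem}
\begin{pf}
Suppose that an automorphism of $\CC$ sends $V_\tau$ to $V_\sigma$, with $\tau\ne\sigma$. Take $m=1$, and let $Z$ be a local level set of $z_\sigma$, of dimension $n-n_\sigma$. It is tangent to $T_\tau$, and $z_\tau(Z)$ is open in the image of $z_\tau$. By (H3) and (\ref{span}) we have $\spl(V_\tau)\subset\g_Y$. Since $\g_Y$ is rational, $\spl(V_\sigma)\subset\g_Y$ as well.

By Lemma \ref{lem:orbit}, the component $w_\sigma:\PP\to V_\sigma$ is a submersion at some point of $\widehat Z$. It is constant on $\widehat Z$, hence on $\WW$. Therefore $\dim\WW\le n+\dim G-2n_\sigma$, contradicting (\ref{BCFN}). The other statements now follow from Proposition \ref{prop:dec}.
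\end{pf}

\section{A transcendence property of the action variables}\label{sec:trans}

In this section $D$ is centred at the value of a Liouville torus, and is identified with a domain in $\CC^n$ by the actions (\ref{actions}). The Hamiltonian $H$ is a real rational function of $H_1,\dots,H_n$, regular on $B$. We will use the condition
\begin{equation}\label{star}
\mbox{$dH$ does not vanish identically on $T_\sigma$, for each $\sigma=1,\dots,r$.}
\end{equation}

\begin{theorem}\label{thm:AS}
Assume (\ref{star}), and fix $\sigma\ge1$. Let $Z\subset D^m$ be a connected complex submanifold such that
\begin{itemize}
\item[(a)] each of the $m$ projections $Z\to D$ is a submersion;
\item[(b)] for all $\alpha\ne\alpha'$ there is a vector $(v_1,\dots,v_m)$ tangent to $Z$, with $v_{\alpha'}=0$ and $\theta_\sigma(v_\alpha)\ne0$.
\end{itemize}
Then the Zariski closure in $(\CC^{n+1})^m$ of the set of the points
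$$
\big(x(b_1),H(b_1),\dots,x(b_m),H(b_m)\big),\qquad(b_1,\dots,b_m)\in Z,
$$
has dimension at least $\dim Z+m$.
\end{theorem}
\begin{pf}
By (a) and analyticity, condition (b) persists when $Z$ is shrunk. We use the notation of Section \ref{subsec:galois}.

We first show, by Goursat's argument, that $\spl(V_\sigma)^m\subset\g_Y$. By (a) and (H1), $\g_Y$ projects onto each of the $m$ copies of $\g$. Fix $\alpha$, and let $\mathfrak s$ be the unique simple ideal of $\g_Y$ whose image in the $\alpha$-th copy is $\spl(V_\sigma)$. For $\alpha'\ne\alpha$, the kernel of the $\alpha'$-th projection is an ideal of $\g_Y$. By (b) and (H3), it contains an element with a non zero component in the $\alpha$-th copy of $\spl(V_\sigma)$, so it contains $\mathfrak s$. Hence $\mathfrak s$ is the $\alpha$-th copy of $\spl(V_\sigma)$.

Consider now the algebraic map
$$
\Phi:\PP\to(\CC^{n+1})^m,\qquad\Phi(y,g,w)=\big(\Pi w_\alpha,H(b_\alpha)\big)_{\alpha=1,\dots,m}.
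$$
The Zariski closure in the statement is that of $\Phi(\WW)$. Choose a point $p\in\widehat Z$ where the conclusion of Lemma \ref{lem:orbit} holds, and such that $dH$ is non zero on $T_\sigma$ at each $b_\alpha$. This is possible by (a) and (\ref{star}). We claim that $d\Phi$ has rank at least $\dim Y+m$ at $p$.

The connection gives $T_p\PP=T_yY\oplus\Lie G$, and
$$
d\Phi(v,\xi)=\big(dx(v_\alpha)+\Pi(\xi\cdot w)_\alpha,\ dH(v_\alpha)\big)_{\alpha=1,\dots,m}.
$$
Put $s=\dim\Pi V_\sigma$. By Lemma \ref{lem:orbit}, there is a subspace $\mathfrak u\subset\Lie G$ of dimension $ms$ which is mapped isomorphically onto $(\Pi V_\sigma\times\{0\})^m$. If $(v,\xi)\in T_yY\oplus\mathfrak u$ is killed by $d\Phi$, then $\xi$ is determined by $v$, and
$$
dx(v_\alpha)\in\Pi V_\sigma,\qquad dH(v_\alpha)=0\qquad\mbox{for all $\alpha$.}
$$
The first condition defines an $s$-dimensional subspace of $T_{b_\alpha}B$. This subspace contains $T_\sigma$, so the second condition lowers its dimension by one. The rank of $d\Phi$ on $T_yY\oplus\mathfrak u$ is therefore at least $\dim Y+ms-m(s-1)$, as claimed.

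Since $\dim\PP=\dim Y+\dim G$, the fibre of $\Phi$ has dimension at most $\dim G-m$ at $p$. The theorem on the dimension of fibres and (\ref{BCFN}) give
$$
\dim\overline{\Phi(\WW)}\ge\dim\WW-(\dim G-m)\ge\dim Z+m,
$$
which is the required inequality.
\end{pf}

We apply this theorem to the equations found in Section \ref{sec:rec}.

\begin{prop}\label{prop:rigid}
Assume (\ref{star}). The following statements hold for holomorphic solutions on open subsets of $D$, and for complex valued $C^\infty$ solutions on open subsets of $D\cap\RR^n$.
\begin{enumerate}
\item If $E$ solves (\ref{eqE}) and $\sigma\ge1$, then at every point $dz_\sigma\circ E=0$ or $dz_\sigma\circ E=dz_\sigma$.
\item If $v$ solves (\ref{eqv}), then $v(b)\in K_b$ at every point.
\end{enumerate}
\end{prop}
\begin{pf}
We begin with holomorphic solutions.

1. We may suppose that $E\ne0,\Id$. Locally, $E$ and $\Id-E$ are the Jacobian matrices of two maps $a'$ and $a''=x-a'$, of constant complementary ranks. Hence there are local coordinates $(y',y'')$ in which $a'=a'(y')$, $a''=a''(y'')$, and $E$ is the projector onto the $y'$-directions along the $y''$-directions. Since $E^*dH$ is closed, we have
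\begin{equation}\label{translation}
x=a'(y')+a''(y''),\qquad H=h'(y')+h''(y'').
\end{equation}
Let $\partial'$ and $\partial''$ stand for coordinate vector fields in the two groups of variables.

Suppose that, for some $\sigma\ge1$, some $\theta_\sigma(\partial')$ and some $\theta_\sigma(\partial'')$ are not identically zero. Let $m=k^2$, and let $Z\subset D^m$ be the manifold of the grids
$$
b_{ij}=(y'_{(i)},y''_{(j)}),\qquad 1\le i,j\le k,
$$
where the $2k$ points $y'_{(i)}$, $y''_{(j)}$ vary freely. Condition (a) is clear. Two different nodes lie in different rows or in different columns, and moving only one row or only one column we obtain (b). By (\ref{translation}), the set considered in Theorem \ref{thm:AS} lies in a linear space of dimension at most $2k(n+1)$. For $k>2(n+1)$ this contradicts the theorem.

Therefore each $F_\sigma$ is independent of $y'$ or of $y''$, and this is true for $\sigma=0$ too. Since $\partial'z_\sigma$ and $\partial''z_\sigma$ lie in $F_\sigma$, it follows that $\partial'\partial''z_\sigma\in F_\sigma$, so that $\partial'\partial''z\in F$. But $\Pi\,\partial'\partial''z=\partial'\partial''x=0$, and $\Pi$ is injective on $F$. Hence $\partial'\partial''z=0$. If $\sigma\ge1$ and $F_\sigma$ is independent of $y''$, then every value of $\partial''z_\sigma$ belongs to $F_{\sigma,b}$ for all $b$ in an open set. By (\ref{span}) it is zero, that is, $dz_\sigma\circ E=dz_\sigma$. In the other case we get $dz_\sigma\circ E=0$.

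2. Suppose that $\theta_\sigma(v)\ne0$ at some point, and restrict to a flow box around it. By (\ref{eqv}), $x$ and $H$ are affine functions of time along the integral curves of $v$. Let $Z$ be the manifold of the $m$-tuples of points lying on a common integral curve. It has dimension $n-1+m$ and satisfies (a) and (b). Its image consists of collinear $m$-tuples of points of $\CC^{n+1}$, and these form a variety of dimension at most $2n+m$. Theorem \ref{thm:AS} gives $2n+m\ge n-1+2m$, which is false for $m=n+2$.

We now pass to smooth solutions. Both systems consist of differential polynomials with holomorphic coefficients on $D$. So do both conclusions, which can be written as
\begin{equation}\label{poly}
(dz_\sigma\circ E)\otimes\big(dz_\sigma\circ(\Id-E)\big)=0,\qquad\qquad
\sum_iv^i\frac{\partial^2z}{\partial x_i\partial x_j}=0\quad(j=1,\dots,n).
\end{equation}
For the second one, note that the sum is killed by $\Pi$, so it lies in $F$ only if it vanishes.

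Ritt's theorem of zeroes \cite[Theorem 2]{PPR} states that a non zero, differentially finitely generated algebra over the field of meromorphic functions on $D$ has a differential homomorphism, over this field, to the meromorphic functions on a subdomain. Let $q$ be a component of one of the expressions in (\ref{poly}). Consider the differential algebra defined by the corresponding system, with $q$ inverted. By the holomorphic case, this algebra is zero. Hence a power of $q$ is a finite combination of derivatives of the equations, whose coefficients are differential polynomials with meromorphic coefficients. Their poles meet $\RR^n$ in a nowhere dense set. Therefore $q$ vanishes on every smooth solution.
\end{pf}

It remains to compare (\ref{star}) with non degeneracy.

\begin{lemma}\label{lem:nondeg}
If $H$ is non degenerate, then (\ref{star}) holds. Conversely, if (\ref{star}) holds and $\sum k_i\nu_i=0$ for some constants $k_i$, then the vector field $\sum k_i\,\partial/\partial x_i$ lies in $T_0$. In particular, the two conditions are equivalent when $n_0=0$.
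\end{lemma}
\begin{pf}
We have $dH=\sum\nu_i\,\Pi_i\circ dz$, and at real points the functional $\sum\nu_i\Pi_i$ is real. If it vanishes on $F_\sigma$, it vanishes on $V_\sigma=F_\sigma\oplus\overline F_\sigma$. So, if (\ref{star}) fails for $\sigma$, a real vector $e\in V_\sigma$ with $\Pi e\ne0$ gives the relation $\sum(\Pi_ie)\nu_i=0$.

Conversely, $v=\sum k_i\,\partial/\partial x_i$ solves (\ref{eqv}). By the second equation in (\ref{poly}), $dz(v)$ is a constant vector. It lies in every $F_b$, hence in $V_0$ by (\ref{span}).
\end{pf}

\section{Recursion operators of algebraically integrable systems}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider an algebraically integrable system with $n$ degrees of freedom. Write its generic fibre, up to isogeny, as $A_0\times A_1\times\dots\times A_r$, where $A_0$ is isotrivial of dimension $n_0$ and the other factors are simple and not isotrivial. Let $H$ be a real rational function of $H_1,\dots,H_n$, regular on a neighbourhood $U\times\TT^n$ of a Liouville torus.
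\begin{enumerate}
\item If $H$ is non degenerate, then every recursion operator of $H$ on $U\times\TT^n$ has at most $n_0+r$ distinct complex eigenvalues at each point. In particular, it can have $n$ distinct eigenvalues only if $A_1,\dots,A_r$ are elliptic curves.
\item Let $H$ be non degenerate and $n_0=0$. A recursion operator with $n$ distinct eigenvalues exists near some torus of $U\times\TT^n$ if and only if all the $A_\sigma$ are elliptic curves and, near a generic point of $B$,
$$
H=h_1(j_1)+\dots+h_n(j_n),
$$
where $j_\sigma$ is the $j$-invariant of $A_\sigma$ and the $h_\sigma$ are holomorphic. In this case there is a recursion operator with $n$ functionally independent eigenvalues near every torus lying over $B$.
\item Let the generic fibre be simple and not isotrivial, and let $H$ be non constant. Then every recursion operator of $H$ has a single eigenvalue at each point. If, moreover, $n\ge2$ and the family has $n$ moduli, then the recursion operators of $H$ are exactly the trivial ones (\ref{trivial}).
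\end{enumerate}
\end{theorem}
\begin{pf}
The isogeny factors are unique, so they are those of Theorem \ref{thm:isogeny}. By Lemma \ref{lem:nondeg}, in all three cases $H$ is non degenerate and satisfies (\ref{star}). Given a recursion operator, let $S$ be as in Proposition \ref{prop:red}. Let $U'\subset U$ be the dense open set of the points which lie over $B$ and near which the Jordan type of $S$ is constant.

1. The number of distinct eigenvalues is lower semicontinuous, so it suffices to bound it on $U'$. By Propositions \ref{prop:spec} and \ref{prop:rigid}, each spectral projector $E$ of $S$ satisfies $dz_\sigma\circ E=0$ or $dz_\sigma\circ E=dz_\sigma$, for each $\sigma\ge1$. The projectors add up to the identity, so for each $\sigma$ exactly one of them satisfies the second equation. This accounts for at most $r$ projectors. The images of the others lie in $T_0$, so there are at most $n_0$ of them. Finally, $n_0+r=n$ only if $n_\sigma=1$ for all $\sigma\ge1$.

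2. Let $E_\sigma$ be the projector onto $T_\sigma$ defined by $TB=\bigoplus T_\sigma$. If there are $n$ distinct eigenvalues, the proof of part 1 shows that $r=n$ and that the spectral projectors are the $E_\sigma$. Thus the forms $E_\sigma^*dH$ are closed on an open set, and hence on $B$. The function $j_\sigma$ is not constant and locally depends only on $z_\sigma$. So the closedness of these forms is equivalent to the stated decomposition of $H$.

Conversely, suppose that $r=n$ and that the $E_\sigma^*dH$ are closed. The forms $E_\sigma^*dx_i=d(\Pi_iz_\sigma)$ are closed too, so $E_\sigma$ solves (\ref{eqE}). On the real points, its complex conjugate is another solution of rank one. By Proposition \ref{prop:rigid}, it equals $E_{\bar\sigma}$ for some index $\bar\sigma$. We can then choose local functions $y_\sigma$ with pairwise distinct values, such that $dy_\sigma$ spans the image of $E_\sigma^*$ and $y_{\bar\sigma}=\overline{y_\sigma}$ on the real points. The 2-forms $\omega_\sigma=\sum_iE_\sigma^*dx_i\wedge d\psi_i$ are closed and divisible by $dy_\sigma$, and their sum is $\omega$. The real form $\Omega=\sum y_\sigma\omega_\sigma$ defines a tensor field $N$ with eigenvalues $y_\sigma$. All the forms $\omega(N^k\cdot,\cdot)=\sum y_\sigma^k\omega_\sigma$ are closed, so we have a PN structure. It is preserved by $X_H$, because $i_{X_H}\Omega=-\sum y_\sigma E_\sigma^*dH$ is closed.

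3. The first assertion is part 1 with $n_0=0$ and $r=1$. If the family has $n$ moduli, then $K_b=0$ on a dense subset of $U'$. By Propositions \ref{prop:spec} and \ref{prop:rigid}, the nilpotent part of $S$ vanishes on $U'$. Hence $S=\lambda\Id$ on $U'$, and $d\lambda=0$ there since $n\ge2$. By continuity, $S=c\Id$ on $U$ for a constant $c$. Proposition \ref{prop:red} now gives (\ref{trivial}).
\end{pf}

The bound in part 1 is attained by a product of $n_0$ free rotators and $r$ systems with simple fibres, with $H$ the sum of their Hamiltonians. It suffices to let $N$ be a different constant on each factor.

\begin{rem}\label{rem:pqn}
The condition $T_N=0$ was used only to obtain $T_S=0$. So the obstruction also applies to the PqN structures preserved by $X_H$ in either of the following cases.
\begin{enumerate}
\item The 3-form satisfies $i_{X_{H_j}}\phi=0$ for all $j$. Then $T_N$ is tangent to the tori, and its projection vanishes.
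\item The traces $I_1,\dots,I_n$ are functionally independent and the Lenard-Magri relations hold. Then, on a dense open set, the differentials of the eigenvalues form a coframe with $S^*d\lambda_i=\lambda_i\,d\lambda_i$, so $T_S=0$.
\end{enumerate}
\end{rem}

\section{The closed Toda case}\label{sec:toda}

Let $\h$ be a Cartan subalgebra of a complex simple Lie algebra of rank $\ell\ge2$, with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_\ell$ and lowest root $\alpha_0$. The corresponding closed Toda lattice has the Hamiltonian
\begin{equation}\label{Htoda}
\frac12\langle p,p\rangle+\sum_{i=0}^\ell\mathrm e^{\alpha_i(q)}
\end{equation}
on $T^*\h_\RR$, and it is algebraic in the variables $p$ and $\mathrm e^{\alpha_i(q)}$. Let $f_1,\dots,f_\ell$ be basic $W$-invariant polynomials, where $f_\ell$ has the highest degree, namely the Coxeter number. With a suitable normalization, their values on the Lax matrix with spectral parameter $\zeta$ are $H_1,\dots,H_{\ell-1}$ and $H_\ell+\zeta+\zeta^{-1}$. For generic $b\in\CC^\ell$, let $\Sigma_b$ be the smooth completion of the curve of the points $(s,\zeta)\in\h\times\CC^*$ such that
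\begin{equation}\label{curve}
f_i(s)=b_i\quad(i<\ell),\qquad f_\ell(s)=b_\ell+t,\qquad\mbox{where } t=\zeta+\zeta^{-1}.
\end{equation}
The flows linearize on a Prym variety $A_b$ of dimension $\ell$, with $H^1(A_b,\CC)=(H^1(\Sigma_b,\CC)\otimes\h)^W$; see \cite{AM,MS,Do}, and \cite{Ks} for the dimension. Thus $F_b$ is the space of the $W$-equivariant $\h$-valued holomorphic differentials $\eta$ on $\Sigma_b$. Up to a constant factor, the velocity of the flow of $H_i$ is the functional taking $\eta$ to the sum of the residues of $\langle df_i(s),\eta\rangle$ over $\zeta=0$, see \cite{RS}.

\begin{prop}\label{prop:toda}
The closed Toda lattice (\ref{Htoda}) is algebraically integrable, its generic fibre is simple, and the family has $\ell$ moduli.
\end{prop}
\begin{pf}
The non zero common zeros of $f_1,\dots,f_{\ell-1}$ are eigenvectors of Coxeter elements, and they are regular \cite{Sp}. This has three consequences.
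\begin{enumerate}
\item[(i)] For generic $b$, the projective closure of the curve $f_i(s)=b_i$, $i<\ell$, is a smooth complete intersection, hence connected. Its ramified double cover $\Sigma_b$ is connected too.
\item[(ii)] The discriminant of $W$ is reduced and, up to a constant, monic of degree $\ell$ in $f_\ell$. So, for generic $b$, it vanishes along (\ref{curve}) at $\ell$ distinct values $t=u_1,\dots,u_\ell$, different from $\pm2$. Near a point of $\Sigma_b$ over $u_k$ we have
\begin{equation}\label{local}
s=s_0+s_1\tau,\qquad\tau=\sqrt{t-u_k},
\end{equation}
where $s_0$ and $s_1$ are holomorphic in $(b,t)$. Here $s_0$ lies in the kernel of a root $\alpha$, and $s_1\ne0$ is orthogonal to this kernel.
\item[(iii)] By homogeneity, all the derivatives of positive order of $s$ with respect to $b$, at fixed $\zeta$, vanish at the points over $\zeta=0,\infty$.
\end{enumerate}
From now on derivatives are taken at fixed $\zeta$. If $du_k(v)=0$ for all $k$, then the derivative of $s$ along $v$ is holomorphic on $\Sigma_b$. It vanishes by (iii), so $v=0$ by (\ref{curve}). Hence the $u_k$ are local coordinates on $B$. Put $\partial_k=\partial/\partial u_k$ and
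$$
\eta_k=\partial_ks\,\frac{d\zeta}{\zeta}.
$$
The function $\partial_ks$ has only simple poles, over $u_k$, where $d\zeta$ vanishes. So $\eta_k\in F_b$. By (\ref{curve}) we have $\langle df_i(s),\eta_k\rangle=(\partial_kb_i)\,d\zeta/\zeta$. This shows both that the $\eta_k$ form a basis of $F_b$ and that the velocities of the flows are independent. Thus the system is algebraically integrable.

The Gauss-Manin derivative $\nabla_l\eta_k$ is represented by $\partial_l\partial_ks\,d\zeta/\zeta$. For $l\ne k$ this differential is again holomorphic, so $\theta(\partial_l)\eta_k=0$. For $l=k$ its poles lie over $u_k$, where the leading terms are
$$
\eta_k\sim-\frac{s_1\,d\tau}{\zeta-\zeta^{-1}},\qquad\qquad\nabla_k\eta_k\sim-\frac{s_1\,d\tau}{2\tau^2(\zeta-\zeta^{-1})}.
$$
The cup product of these two classes is proportional to the sum of the residues of $\langle\int\eta_k,\nabla_k\eta_k\rangle$. Each residue equals $\langle s_1,s_1\rangle/(2u_k^2-8)$. This number is not zero, and it is the same at all the points over $u_k$, since they are permuted transitively by $W$ and by $\zeta\mapsto\zeta^{-1}$. As $F_b$ is isotropic, $\theta(\partial_k)\eta_k\ne0$. It follows that $K_b=0$, and in particular $V_0=0$.

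The projectors onto the $V_\sigma$ preserve $F_b$ and commute with $\theta$. Hence they preserve the kernel of $\theta(\partial_k)$ in $F_b$, which is spanned by the $\eta_l$ with $l\ne k$. Taking intersections, we see that each $\eta_k$ lies in a single $V_\sigma$.

Suppose that $\eta_k$ and $\eta_l$ lie in different summands. The class $\nabla_l\eta_k=\nabla_k\eta_l$ lies in both, so it is zero. Its representative is holomorphic, hence $\partial_l\partial_ks=0$. Near a point over $u_l$, formula (\ref{local}) gives $\alpha(\partial_ks)=c\,\sqrt{t-u_l}$ for a root $\alpha$ and a holomorphic function $c(u,t)$. The vanishing of the derivative along $\partial_l$ means that $2(t-u_l)\,\partial_lc=c$. Comparing the lowest order terms in $t-u_l$, we find that $c=0$. By (i), $\alpha(\partial_ks)=0$ on the whole of $\Sigma_b$. By equivariance, $\partial_ks$ is killed by the $W$-orbit of $\alpha$, which spans $\h^*$. This contradicts $\eta_k\ne0$. Hence $r=1$, and the generic fibre is simple by Theorem \ref{thm:isogeny}.
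\end{pf}

We also consider the $n$-particle lattice in the form studied in \cite{FMOP}. Its phase space is $\RR^{2n}$, and
$$
P=\sum_{i=1}^np_i,\qquad H_{\rm Toda}=\sum_{i=1}^n\left(\frac12p_i^2+\mathrm e^{q_i-q_{i+1}}\right),\qquad q_{n+1}=q_1.
$$
The components of its regular level sets are cylinders $\RR\times\TT^{n-1}$. By a neighbourhood of such a cylinder we mean one which is a union of cylinders.

\begin{theorem}\label{thm:toda}
\begin{enumerate}
\item Let $H$ be the Hamiltonian (\ref{Htoda}), or any non constant real polynomial in its integrals $H_1,\dots,H_\ell$. Then every recursion operator of $H$ near a Liouville torus is trivial.
\item Let $n\ge3$, and let $N$ be a recursion operator of both $P$ and $H_{\rm Toda}$ on a neighbourhood of a regular cylinder. Then $d\Tr(N^k)\wedge dP=0$ for all $k$.
\item Let $n\ge3$, and let $(\pi,N,\phi)$ be a PqN structure on a neighbourhood of a regular cylinder, with $\pi$ canonical, $\Tr N=2P$ and $\Tr(N^2)=4H_{\rm Toda}$. Then $\phi\ne0$.
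\end{enumerate}
\end{theorem}
\begin{pf}
Part 1 follows from Proposition \ref{prop:toda} and from part 3 of Theorem \ref{thm:main}.

2. Separating the centre of mass, we write the system as the product of a free particle and the lattice (\ref{Htoda}) of type $A_{n-1}$, so that $H_{\rm Toda}=P^2/2n+h$. Since $N$ is translation invariant, we can take the position of the centre of mass modulo $\ZZ$. We obtain an algebraically integrable system with $A_0=\CC/(\ZZ+i\ZZ)$, $r=1$ and $n_1=n-1$. One of its actions is a multiple of $P$, and $K_b=T_0$ is spanned by $\partial/\partial P$. By Lemma \ref{lem:nondeg}, $H_{\rm Toda}$ is non degenerate. Moreover,
\begin{equation}\label{hessP}
\Hess H_{\rm Toda}(\partial/\partial P,\cdot)=dP/n.
\end{equation}
By Proposition \ref{prop:rigid} and (\ref{hessP}), equations (\ref{eqv}) have no non zero solution. Hence $S$ is diagonalizable on $U'$, by Proposition \ref{prop:spec}.

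The spectral projector satisfying $dz_1\circ E=dz_1$ has rank at least $n-1\ge2$, so its eigenvalue is locally constant. If there is another eigenvalue $\lambda$, its projector $E$ has image $T_0$. Since $E$ is self-adjoint for the Hessian, (\ref{hessP}) gives $E=\partial/\partial P\otimes dP$. Then $d\lambda\wedge dP=0$ by Proposition \ref{prop:spec}. This proves the statement on $U'$, and everywhere by continuity.

3. If $\phi=0$, the Lenard-Magri relations show that $N^*dP$ and $N^*dH_{\rm Toda}$ are closed. So both flows preserve $\Omega$, and hence $N$. Part 2 then gives $dH_{\rm Toda}\wedge dP=0$, which is false.
\end{pf}

In \cite{FMOP} the PqN structure of the closed lattice is twisted into a PN structure, namely that of the open lattice. Part 3 shows that no such twist can keep the momentum and the energy as the first two traces, even near a single cylinder. By Remark \ref{rem:pqn}, whose argument applies to part 2 as well, the correction to the Lenard-Magri relations found in \cite{FMOP} is also unavoidable if the traces are to give $n$ independent integrals.

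\subsection{Two further examples}

\begin{theorem}
For each of the following systems, every recursion operator of a non constant real polynomial in the classical integrals, defined near a Liouville torus, is trivial:
\begin{enumerate}
\item the Neumann system on the sphere $S^n$, $n\ge2$, whose quadratic potential has distinct eigenvalues $c_0,\dots,c_n$;
\item the Kovalevskaya top, on the symplectic leaves corresponding to all but countably many values of the area integral.
\end{enumerate}
\end{theorem}
\begin{pf}
We check the hypotheses of part 3 of Theorem \ref{thm:main}.

1. The flows linearize on the Jacobians of the curves $y^2=Q(t)\prod_{i=0}^n(t-c_i)$, where $Q$ is monic of degree $n$ and its coefficients are the integrals \cite[Chapter IIIa]{Mu}. The branch points $c_0,c_1,\infty$ are fixed, so the family has $n$ moduli by Torelli's theorem. Moving a single root of $Q$ already gives Zariski dense monodromy in the symplectic group \cite[Section 10.1]{KS}, so the generic fibre is simple.

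2. The generic complex level sets are affine parts of abelian surfaces on which the flows are linear, and these surfaces are isogenous to the Jacobians of Kovalevskaya's curves of genus two \cite{HM}. As the energy, the Kovalevskaya integral and the area integral vary, these curves fill a dense subset of their three-dimensional moduli space. So, with finitely many exceptions, fixing the area integral leaves two moduli. The parameters with non simple Jacobian lie in a countable union of proper subvarieties, and such a union contains at most countably many of the planes of constant area.
\end{pf}

\begin{rem}
Two comments on the scope of these results are in order.
\begin{enumerate}
\item They concern tensor fields which are compatible with the given symplectic form, preserved by the flow, and defined near a whole invariant torus. So they do not conflict with the Poisson pencils on enlarged phase spaces of \cite{GZ}, nor with the PN structures used for the separation of variables in \cite{FP}.
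\item The compactness of the $A_b$ is used through (H1) and Proposition \ref{prop:dec}. Systems which linearize on non compact groups, such as the open Toda lattice or the Lagrange top, are not covered by Theorem \ref{thm:main}. On the other hand, the isogeny class cannot decide the question for the isotrivial factor: every rational function of the actions on $T^*\TT^n$ is an admissible Hamiltonian, and both answers occur \cite{BB}.
\end{enumerate}
\end{rem}

\end{document}
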